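\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Zbb}{\mathbb{Z}}

\title{Truncating infinite matroids to countably infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show in ZFC that every finitary or cofinitary matroid of infinite rank has a wild truncation in the sense of Gollin and Jo\'o, whatever the size of its ground set. In particular, the power set of every infinite set has a non-trivial cross-cut, which Baumgartner, Erd\H{o}s and Higgs had proved for sets of size at most $\aleph_2$ using the continuum hypothesis. We also give a uniform matroid of infinite rank and corank whose union with every finitary matroid is a matroid.
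\end{abstract}

\section{Introduction}

In \cite{BEH}, Baumgartner, Erd\H{o}s and Higgs investigated what it could mean for the power set of an infinite set $E$ to have a level at an infinite height. They defined a \emph{cross-cut} to be a maximal antichain $\mathcal C$ of subsets of $E$ with the following property: whenever $X\se Y$, some member of $\mathcal C$ includes $X$, and some member is included in $Y$, there is a member $Z$ with $X\se Z\se Y$. The sets of a fixed finite size form a cross-cut, and so do their complements. A cross-cut is \emph{non-trivial} if its members are infinite and have infinite complements. With the help of the continuum hypothesis, they constructed non-trivial cross-cuts when $E$ is $\omega$, $\omega_1$ or $\omega_2$. This left open whether every infinite set has one.

The problem reappeared in the theory of infinite matroids \cite{axioms}, where cross-cuts are the sets of bases of uniform matroids. Bowler and Geschke \cite{BG} built uniform matroids of infinite rank and corank using fragments of Martin's Axiom. Gollin and Jo\'o \cite{GJ} then placed the problem in a wider setting. A matroid $M'$ on the same ground set as a matroid $M$ is a \emph{(generalised) truncation} of $M$ if
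\begin{itemize}
\item every $M'$-independent set is $M$-independent, and
\item if $I$ is $M'$-independent but is not a base of $M'$, and $I+x$ is $M$-independent, then $I+x$ is $M'$-independent.
\end{itemize}
Thus the uniform matroids are the truncations of free matroids. For each finite $k$ there are two familiar truncations, whose bases are respectively the independent sets of size $k$ and the sets obtained by deleting $k$ elements from a base. All other truncations are called \emph{wild}. Gollin and Jo\'o proved that, under Martin's Axiom, every finitary matroid of infinite rank with fewer than $2^{\aleph_0}$ elements has a wild truncation.

The first construction in ZFC is very recent: OpenAI \cite{OAI} found a self-dual uniform matroid on a countable set. This deals with the countable free matroid. We shall deal with all finitary and all cofinitary matroids, with no extra axioms and no bound on the size.

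\begin{thm}\label{main}
Let $B$ be an infinite independent set of a matroid $M$ such that $M/B$ has infinite rank.
\begin{enumerate}
\item If $M$ is finitary and $B$ is countable, then $B$ is a base of a truncation of $M$ all of whose bases are countably infinite.
\item If $M$ is cofinitary and $M/B$ has a countable base, then $B$ is a base of a truncation of $M$.
\end{enumerate}
In particular, every finitary or cofinitary matroid of infinite rank has a wild truncation.
\end{thm}

The case of free matroids settles the existence problem for cross-cuts.

\begin{cor}\label{crosscut}
The power set of every infinite set has a non-trivial cross-cut consisting of countable sets.
\end{cor}

The constructions in \cite{BG,GJ,OAI} use a transfinite recursion, in which each new base has to be made incomparable with all earlier ones. This relies on there being fewer than $2^{\aleph_0}$ earlier choices. We shall instead describe all the bases at once. Consider for example the sets $A\se\Nbb$ such that
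\[
|A\cap[0,2n)|\le n\quad\text{for all sufficiently large $n$.}
\]
These are the independent sets of a uniform matroid $U$, whose bases are those for which equality holds infinitely often. The main point is that an independent set $I$ extends to a maximal independent subset of any $X\supseteq I$. To see this, fix $k$ such that $I$ satisfies the inequality for all $n\ge k$. Go through $X$ in increasing order, adding each element which preserves these inequalities. If infinitely many elements are rejected, then equality holds for infinitely many $n$, and we have reached a base. Otherwise only finitely many elements of $X$ remain to be considered.

Upper and lower limits of such counts, with a correction term, are used in \cite{OAI} to select the bases within a single class modulo the sets of density zero. The example shows that, if self-duality is not required, one upper limit does the whole job. Two further ideas are needed for Theorem~\ref{main}. First, we extend the count to sets of ordinals, by counting separately towards each limit point. This makes sense if there are only finitely many limit points, and all other sets are declared to be too large. Second, we transfer the count to a finitary matroid by recording the largest elements of circuits. Most of the work goes into showing that the resulting function cannot jump from $-\infty$ to $+\infty$.

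There is a great deal of freedom in the construction. Gollin and Jo\'o obtained $2^{2^{\aleph_0}}$ wild truncations under their hypotheses, and this too extends.

\begin{thm}\label{many}
A finitary or cofinitary matroid with a base of infinite cardinality $\kappa$ has at least $2^{\kappa^{\aleph_0}}$ wild truncations.
\end{thm}

The matroid $U$ also answers a question about unions. The \emph{union} of two matroids is the system of all unions of an independent set of the first with an independent set of the second. It need not be a matroid \cite{union}. Problem 2.4 of \cite{problems} asks for a uniform matroid, of infinite rank and corank, for which this cannot go wrong when the other matroid is finitary.

\begin{thm}\label{unionthm}
The union of $U$ with any finitary matroid is a matroid.
\end{thm}

Our methods do not decide whether every matroid of infinite rank has a wild truncation. Nor do they produce uniform matroids whose bases and cobases are both uncountable.

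After some preliminaries in Section~\ref{sec:prelims}, we define the index of a set of ordinals in Section~\ref{sec:index}. In Section~\ref{sec:ray} we rule out jumps of the index along a single $\omega$-sequence, and in Section~\ref{sec:main} we reduce the general case to this one and prove Theorem~\ref{main}. Theorems~\ref{many} and~\ref{unionthm} are proved in Sections~\ref{sec:many} and~\ref{sec:union}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Infinite matroids}

We work in ZFC. Following \cite{axioms}, a \emph{matroid} on $E$ is given by a set $\Ical$ of subsets of $E$, called \emph{independent}, such that:
\begin{itemize}
\item[(I1)] The empty set is in $\Ical$.
\item[(I2)] Subsets of members of $\Ical$ are in $\Ical$.
\item[(I3)] If $B$ is maximal in $\Ical$ and $I\in\Ical$ is not, then $I+x\in\Ical$ for some $x\in B\sm I$.
\item[(IM)] If $I\in\Ical$ and $I\se X\se E$, then there is a maximal $J\in\Ical$ with $I\se J\se X$.
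\end{itemize}
A matroid is \emph{finitary} if all its circuits are finite, and \emph{cofinitary} if its dual is finitary.

We use the following basic facts, for which see \cite{axioms}. An element $y\notin X$ lies in the closure $\cl(X)$ if and only if there is a circuit $o$ with $y\in o\se X+y$. This fails if and only if some cocircuit contains $y$ and avoids $X$. If $o$ and $o'$ are circuits, $x\in o\cap o'$ and $z\in o\sm o'$, then there is a circuit $o''$ with $z\in o''\se(o\cup o')-x$. We say that $o''$ is obtained by \emph{eliminating $x$ and keeping $z$}.

\subsection{Index functions}

Let $\overline\Zbb=\Zbb\cup\{-\infty,+\infty\}$, where adding an integer to $\pm\infty$ has no effect.

\begin{lem}\label{adjust}
Let $g$ be a $\overline\Zbb$-valued function on the sets $Y$ with $X\se Y\se Z$, such that $g(Y+y)=g(Y)+1$ for all $y\in Z\sm Y$. If $g(X)\le0\le g(Z)$ and $g$ takes some finite value, then it takes the value $0$.
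\end{lem}

\begin{proof}
Choose $Y$ with $|g(Y)|$ finite and as small as possible. If $g(Y)<0$ then $Y\ne Z$, and adding an element improves $Y$. If $g(Y)>0$ then $Y\neq X$, and removing an element improves $Y$.
\end{proof}

\begin{dfn}
An \emph{index function} for a matroid $M$ on $E$ is a $\overline\Zbb$-valued function $\psi$ on the subsets of $E$ such that:
\begin{itemize}
\item[(R1)] If $X\se\cl(Y)$ then $\psi(X)\le\psi(Y)$.
\item[(R2)] If $x\notin\cl(X)$ then $\psi(X+x)=\psi(X)+1$.
\item[(R3)] If $I\se J$ are independent, $\psi(I)=-\infty$ and $\psi(J)=+\infty$, then $\psi(Y)$ is finite for some $Y$ with $I\se Y\se J$.
\item[(R4)] $\psi$ takes the value $0$.
\end{itemize}
\end{dfn}

The next lemma is a variant of the description of truncations by their bases in \cite{GJ}.

\begin{lem}\label{trunc}
Let $\psi$ be an index function for $M$.
\begin{enumerate}
\item If $I\se J$ are independent and $\psi(I)\le0\le\psi(J)$, then $\psi(Y)=0$ for some $Y$ with $I\se Y\se J$.
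\item The independent sets $I$ with $\psi(I)\le0$ are the independent sets of a truncation of $M$, whose bases are those with $\psi(I)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first part follows from (R2), (R3) and Lemma~\ref{adjust}.

For the second, let $\Ical'$ be the set of independent sets $I$ with $\psi(I)\le 0$. It satisfies (I1) and (I2), by (R1) and (R4). Any $I\in\Ical'$ with $\psi(I)=0$ is maximal in $\Ical'$, by (R2). Now let $I\in\Ical'$ with $\psi(I)<0$, and let $Z$ be any set with $\psi(Z)=0$. By (R1) there is some $x\in Z\sm\cl(I)$, and by (R2) we have $I+x\in\Ical'$. This identifies the maximal members of $\Ical'$, and it also proves (I3).

For (IM), let $I\in\Ical'$ and $I\se X$. Extend $I$ to a maximal $M$-independent subset $J$ of $X$. If $\psi(J)\le0$ then $J$ is as required. Otherwise the first part gives a maximal member of $\Ical'$ between $I$ and $J$. So $\Ical'$ defines a matroid, and this is a truncation by (R2).
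\end{proof}

\subsection{Pivots in finitary matroids}\label{sec:pivots}

Let $N$ be a finitary matroid whose ground set is an ordinal $\lambda$. For $X\se\lambda$ we write $X_{<\gamma}$ and $X_{\ge\gamma}$ for the sets of elements of $X$ which are respectively less than $\gamma$ and at least $\gamma$.

A \emph{pivot} of $X$ is the largest element of a circuit included in $X$. Equivalently, it is an element $\alpha\in X$ with $\alpha\in\cl(X_{<\alpha})$. This is the usual notion from the greedy algorithm. We denote the set of pivots of $X$ by $K(X)$. Since circuits are finite,
\begin{equation}\label{finitary}
K(X)=\bigcup\{K(F)\mid F\se X\text{ finite}\}.
\end{equation}
In particular, $K$ is monotone and preserves unions of chains.

For $y\in\cl(X)\sm X$, let $p(X,y)$ be the least value of $\max o$ over all circuits $o$ with $y\in o\se X+y$.

\begin{lem}\label{one}
Let $y\notin X$. If $y\notin\cl(X)$ then $K(X+y)=K(X)$. If $y\in\cl(X)$ then $K(X+y)\sm K(X)=\{p(X,y)\}$.
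\end{lem}

\begin{proof}
In the first case $X+y$ includes the same circuits as $X$. In the second, let $\alpha=p(X,y)$, witnessed by the circuit $o$. Then $\alpha\in K(X+y)$. If $\alpha$ were the largest element of a circuit $o'\se X$, then eliminating $\alpha$ from $o$ and $o'$ and keeping $y$ would contradict the minimality of $\alpha$. So $\alpha\notin K(X)$.

Suppose for a contradiction that there is another element $\xi$ of $K(X+y)\sm K(X)$, and let $o'\se X+y$ be a circuit with largest element $\xi$. Then $y\in o'$, so $\xi>\alpha$, and hence $\xi\notin o$. Eliminating $y$ and keeping $\xi$ gives a circuit included in $X$ with largest element $\xi$, which is impossible.
\end{proof}

A \emph{window} is a pair $(X,Z)$ with $X\se Z\se\cl(X)$. A set $Y$ is \emph{in} the window if $X\se Y\se Z$; in that case $(X,Y)$ and $(Y,Z)$ are windows too. The \emph{new pivots} of the window are the elements of $K(Z)\sm K(X)$.

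\begin{lem}\label{window}
Let $(X,Z)$ be a window with set of new pivots $P$, and let $\gamma$ be an ordinal.
\begin{enumerate}
\item If $p(X,y)<\gamma$ for all $y\in Z\sm X$, then $P_{\ge\gamma}$ is empty.
\item There is a set $Y$ in the window with $K(Y)=K(X)\cup P_{\ge\gamma}$.
\item If $W\se Z\sm X$ and the ordinals $p(X,w)$ with $w\in W$ are distinct, then they are precisely the new pivots of $(X,X\cup W)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), each $y\in Z\sm X$ is less than $\gamma$ and is spanned by $X_{<\gamma}$. So for $\xi\ge\gamma$ the sets $Z_{<\xi}$ and $X_{<\xi}$ have the same closure, and $\xi\in Z$ if and only if $\xi\in X$. Thus $\xi\in K(Z)$ if and only if $\xi\in K(X)$.

For (2), use \eqref{finitary} and Zorn's Lemma to choose $Y$ in the window maximal subject to $K(Y)_{<\gamma}=K(X)_{<\gamma}$. By maximality and Lemma~\ref{one}, we have $p(Y,y)<\gamma$ for all $y\in Z\sm Y$. Applying (1) to $(Y,Z)$ gives $K(Y)_{\ge\gamma}=K(Z)_{\ge\gamma}$, as required.

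For (3), the given ordinals are new pivots of $(X,X\cup W)$ by monotonicity. If $W$ is finite there are no others, since by Lemma~\ref{one} there are exactly $|W|$ new pivots. The general case follows by \eqref{finitary}.
\end{proof}

\section{The index of a set of ordinals}\label{sec:index}

Fix an ordinal $\lambda$. For each limit ordinal $\delta\le\lambda$ of cofinality $\omega$, fix a \emph{ladder}, that is, a strictly increasing sequence $\delta[0],\delta[1],\ldots$ with supremum $\delta$. The choice of ladders is arbitrary.

A \emph{limit point} of a set $A\se\lambda$ is a nonzero limit ordinal $\delta\le\lambda$ such that $A_{<\delta}$ is unbounded in $\delta$. Every infinite set has a limit point, and the limit points of $A\cup A'$ are those of $A$ together with those of $A'$. We call $A$ \emph{narrow} if it has only finitely many limit points, or equivalently if its order type is less than $\omega^2$. Narrow sets are countable, so their limit points have cofinality $\omega$.

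For a finite set $\Delta$ of limit ordinals $\delta\le\lambda$ of cofinality $\omega$, let
\[
S_n(\Delta)=\lambda\sm\bigcup_{\delta\in\Delta}\,[\,\delta[n],\delta\,).
\]
These sets increase with $n$, and their union is $\lambda$. If $\Delta$ contains all limit points of $A$, then $A\cap S_n(\Delta)$ has no limit point and so is finite.

\begin{dfn}
The \emph{index} of a narrow set $A$ is
\[
\varphi(A)=\limsup_{n\to\infty}\bigl(|A\cap S_n(\Delta)|-n\bigr)\in\overline\Zbb,
\]
where $\Delta$ is any set as above containing all limit points of $A$. If $A$ is not narrow, we put $\varphi(A)=+\infty$.
\end{dfn}

This does not depend on $\Delta$: if $\delta$ is not a limit point of $A$, then $A$ avoids $[\delta[n],\delta)$ for all large $n$.

\begin{lem}\label{basic}
If $A\se A'$ then $\varphi(A)\le\varphi(A')$. If $\alpha\in\lambda\sm A$ then $\varphi(A+\alpha)=\varphi(A)+1$. Finite sets have index $-\infty$.
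\end{lem}

\begin{proof}
For the first statement we may assume that $A'$ is narrow, and use the same $\Delta$ for both sets. For the second, $A$ and $A+\alpha$ have the same limit points, and $\alpha\in S_n(\Delta)$ for all large $n$. The third is clear.
\end{proof}

\section{Interpolation along a single sequence}\label{sec:ray}

Let $N$ be a finitary matroid on $\lambda$, and write $f(X)=\varphi(K(X))$. By Lemmas~\ref{one} and~\ref{basic}, $f$ is monotone, and it increases by one whenever we add an element within a window. The following statement is the heart of the paper.

\begin{prop}\label{interpolate}
If $(X,Z)$ is a window with $f(X)=-\infty$ and $f(Z)=+\infty$, then $f(Y)$ is finite for some $Y$ in the window.
\end{prop}

In this section we prove a special case, by adapting the greedy argument from the Introduction.

\begin{lem}\label{ray}
Proposition~\ref{interpolate} holds if the set $P$ of new pivots of $(X,Z)$ has order type $\omega$.
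\end{lem}

\begin{proof}
Since $f(X)=-\infty$, the set $K(X)$ is narrow, and hence so is $K(Z)=K(X)\cup P$. Let $\Delta$ be the set of limit points of $K(Z)$, and write $S_n$ for $S_n(\Delta)$. Choose $k$ such that $|K(X)\cap S_n|\le n$ for all $n\ge k$. By \eqref{finitary} and Zorn's Lemma, there is a set $Y$ in the window which is maximal subject to
\[
|K(Y)\cap S_n|\le n\quad\text{for all }n\ge k.
\]
Then $f(Y)\le0$. Call $n\ge k$ \emph{tight} if equality holds here. If infinitely many $n$ are tight then $f(Y)=0$, and we are done.

So suppose for a contradiction that all tight $n$ are less than some $m$. Let $y\in Z\sm Y$. The only pivot gained by adding $y$ to $Y$ is $p(Y,y)$, so by the maximality of $Y$ this pivot lies in $S_n$ for some tight $n$. Thus all the ordinals $p(Y,y)$ lie in the finite set $P\cap S_m$. Choose $\gamma\in P$ larger than all elements of this set. By Lemma~\ref{window}(1), applied to $(Y,Z)$, we have $K(Z)\sm K(Y)\se P_{<\gamma}$. But $P_{<\gamma}$ is finite, since $P$ has order type $\omega$. Hence $f(Z)\le f(Y)+|P_{<\gamma}|<+\infty$, which is the desired contradiction.
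\end{proof}

\section{Proof of the main result}\label{sec:main}

\subsection{Interpolation in general}

\begin{proof}[Proof of Proposition~\ref{interpolate}]
Call a window \emph{bad} if it is a counterexample. The \emph{height} of a window is the least ordinal which is larger than all its new pivots. Suppose for a contradiction that there is a bad window, and choose one, $(X,Z)$, of least height $\beta$. Let $P$ be its set of new pivots, which is nonempty.

For $\gamma<\beta$, Lemma~\ref{window}(2) gives a set $Y_\gamma$ in the window with $K(Y_\gamma)=K(X)\cup P_{\ge\gamma}$. Then
\begin{equation}\label{tails}
f(Y_\gamma)=+\infty\quad\text{for all }\gamma<\beta.
\end{equation}
Indeed, $f(Y_\gamma)$ is not finite, and if it were $-\infty$ then $(Y_\gamma,Z)$ would be a bad window of height at most $\gamma$. It follows that $P_{\ge\gamma}$ is infinite for every $\gamma<\beta$. So $\beta$ is a limit ordinal. We distinguish three cases.

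\medskip
\noindent\emph{Case 1: $\beta$ has uncountable cofinality.}
By Lemma~\ref{window}(1), the set $\{p(X,y)\mid y\in Z\sm X\}$ is unbounded in $\beta$. So it is uncountable, and has a subset $Q$ of order type $\omega^2$. Choose $W\se Z\sm X$ such that $w\mapsto p(X,w)$ is a bijection from $W$ to $Q$. By Lemma~\ref{window}(3), we have $K(X\cup W)=K(X)\cup Q$. This set is not narrow, so $(X,X\cup W)$ is a bad window. Since $Q$ is countable, its height is less than $\beta$, a contradiction.

\medskip
\noindent\emph{Case 2: $P_{\ge\gamma}$ has order type $\omega$ for some $\gamma<\beta$.}
By \eqref{tails}, the window $(X,Y_\gamma)$ is bad. This contradicts Lemma~\ref{ray}.

\medskip
\noindent\emph{Case 3: $\beta$ has cofinality $\omega$, and Case 2 does not apply.}
Let $C_n=[\beta[n],\beta[n+1])$. Then $P\cap C_n$ is infinite for infinitely many $n$, as otherwise we would be in Case 2. Let $n_1<n_2<\cdots$ be such values of $n$.

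We construct sets $X=X_0\se X_1\se\cdots$ in the window, with each $X_j\sm X$ finite, such that for $j\ge1$ the set $P_j=K(X_j)\sm K(X_{j-1})$ satisfies
\begin{equation}\label{batch}
P_j\se[\beta[n_j],\beta)\qquad\text{and}\qquad|P_j\cap C_{n_j}|\ge2n_j+1 .
\end{equation}
Suppose that $X_{j-1}$ has been constructed. It has only finitely many pivots in $P$. Apply Lemma~\ref{window}(2) to $(X_{j-1},Z)$ with $\gamma=\beta[n_j]$, obtaining a set $Y$. All new pivots of $(X_{j-1},Y)$ lie in $[\beta[n_j],\beta)$, and infinitely many of them lie in $C_{n_j}$. By \eqref{finitary}, we can gain $2n_j+1$ of these by adding finitely many elements of $Y$ to $X_{j-1}$. Let $X_j$ be the resulting set.

Now let $Z'=\bigcup_jX_j$. The set of new pivots of $(X,Z')$ is $\bigcup_jP_j$. Each $P_j$ is finite, so by \eqref{batch} this union has order type $\omega$ and supremum $\beta$. Thus $K(Z')$ is narrow, and its set $\Delta$ of limit points contains $\beta$.

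We claim that $C_n\se S_{n+1}(\Delta)$ for all large $n$. Indeed, let $\delta\in\Delta$. If $\delta<\beta$ then eventually $\delta\le\beta[n]$, and if $\delta>\beta$ then eventually $\delta[n+1]\ge\beta$. In these cases, and also if $\delta=\beta$, the set $C_n$ avoids $[\delta[n+1],\delta)$. This proves the claim. So for all large $j$ we have
\[
|K(Z')\cap S_{n_j+1}(\Delta)|-(n_j+1)\ge n_j .
\]
Hence $f(Z')=+\infty$, and the window $(X,Z')$ is bad. Once more this contradicts Lemma~\ref{ray}.
\end{proof}

\subsection{Constructing the truncations}\label{sec:construct}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E$ be the ground set of $M$, and extend $B$ to a base $D$. Put $R=B$ in case (1) and $R=D\sm B$ in case (2). Then $R$ is countably infinite and $|D\sm R|=|D|$. Well-order $D$ in such a way that its first elements $d_0,d_1,d_2,\ldots$ satisfy $R=\{d_0,d_2,d_4,\ldots\}$, and such that there are $|D|$ further elements.

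In each case we shall define a finitary matroid $N$ and well-order its ground set, so that a copy $\hat D$ of $D$, in the order just chosen, forms a final segment. We identify this ground set with an ordinal $\lambda$, and write $\hat A$ for the copy of a set $A\se D$. If $\mu$ is the least element of $\hat D$, then we choose the ladder at $\mu+\omega$ to be $\mu,\mu+2,\mu+4,\ldots$. This ensures that $\varphi(\hat R)=0$.

\medskip
\noindent\emph{The finitary case.}
Obtain $N$ from $M$ by adding a new element $\hat d$ in parallel to each $d\in D$. We put all of $E$ before $\hat D$. For $X\se E$, let
\[
L(X)=K(X\cup\hat D)\cap\hat D\qquad\text{and}\qquad\psi(X)=\varphi(L(X)).
\]
We check that $\psi$ is an index function for $M$.

The set $L(X)$ consists of those $\alpha\in\hat D$ which are spanned in $N$ by $X\cup\hat D_{<\alpha}$. So if $X\se\cl_M(Y)$ then $L(X)\se L(Y)$, which gives (R1).

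Let $x\in E\sm\cl_M(X)$. Then $x$ is spanned by the base $\hat D$ of $N$, and every circuit through $x$ in $(X+x)\cup\hat D$ meets $\hat D$. So $p(X\cup\hat D,x)\in\hat D$. By Lemma~\ref{one}, the set $L(X+x)$ is obtained from $L(X)$ by adding exactly one element, which gives (R2).

If $Y\se E$ is independent then every circuit in $Y\cup\hat D$ meets $\hat D$, so $\psi(Y)=f(Y\cup\hat D)$. Thus (R3) is Proposition~\ref{interpolate} for the window $(I\cup\hat D,J\cup\hat D)$.

Finally, for $I\se D$ the circuits in $I\cup\hat D$ are the pairs $\{d,\hat d\}$ with $d\in I$, so $L(I)=\hat I$. In particular $\psi(B)=\varphi(\hat R)=0$, which gives (R4).

By Lemma~\ref{trunc}, we get a truncation having $B$ as a base. Let $I$ be any of its bases. Since $L(I)$ has finite index, it is countably infinite. As $L(\emptyset)$ is empty and each element of $I$ adds one element to it, $I$ is infinite. By \eqref{finitary} there is a countable $I_0\se I$ with $L(I_0)=L(I)$. Any further element of $I$ would enlarge $L(I_0)$, so $I=I_0$ is countable.

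\medskip
\noindent\emph{The cofinitary case.}
Let $N=M^*$ and $\hat D=D$. We put all of $E\sm D$ before $D$. For $X\se E$, let
\[
L(X)=K(E\sm X)\qquad\text{and}\qquad\psi(X)=-\varphi(L(X)).
\]
So $L(X)$ is the set of largest elements of those cocircuits of $M$ which avoid $X$. A cocircuit avoiding $Y$ also avoids $\cl_M(Y)$. Hence $X\se\cl_M(Y)$ implies $L(Y)\se L(X)$, which gives (R1).

If $x\notin\cl_M(X)$, then some cocircuit of $M$ contains $x$ and avoids $X$. So $x$ is spanned in $N$ by $E\sm(X+x)$, and (R2) follows from Lemma~\ref{one}.

If $I\se J$ are independent in $M$, then $E\sm J$ spans $N$. So (R3) is Proposition~\ref{interpolate} for the window $(E\sm J,E\sm I)$.

Finally, $E\sm D$ is a base of $N$ and an initial segment of its ground set, so $L(I)=D\sm I$ for all $I\se D$. In particular $\psi(B)=-\varphi(\hat R)=0$. This gives (R4), and by Lemma~\ref{trunc} there is a truncation having $B$ as a base.

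\medskip
Any truncation having $B$ as a base is wild, since $B$ is infinite and $M/B$ has infinite rank. If $M$ is finitary or cofinitary and has infinite rank, then we find a suitable $B$ by splitting a base into two infinite parts, one of them countable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crosscut}]
Apply the finitary case to the free matroid on the given set $E$, and let $\mathcal C$ be the set of bases of the resulting truncation. So $\mathcal C$ consists of the sets $X$ with $\psi(X)=0$. It is an antichain of countably infinite sets, and it has the interpolation property by (R1) and Lemma~\ref{trunc}(1). Since $E\sm B$ is infinite, (R1) and (R2) give $\psi(E)=+\infty$. So no member of $\mathcal C$ is cofinite. Also $\psi(\emptyset)=-\infty$. So for any $X\se E$, Lemma~\ref{trunc}(1) applies either to $\emptyset\se X$ or to $X\se E$, and shows that $X$ is comparable with a member of $\mathcal C$. Thus $\mathcal C$ is a maximal antichain.
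\end{proof}

\section{The number of truncations}\label{sec:many}

We now vary the construction by making a separate choice on each class of sets modulo finite changes. Choices of this kind are used in \cite{BCP} to build many matroids from a ray of 2-sums.

\begin{proof}[Proof of Theorem~\ref{many}]
Split a base $D$ of size $\kappa$ as above, and keep the notation of Section~\ref{sec:construct}. Call two subsets of $\lambda$ \emph{equivalent} if their symmetric difference is finite. Let $s$ be any function from the subsets of $\lambda$ to $\{0,1\}$ which is constant on equivalence classes and satisfies $s(\hat R)=0$. Put $\varphi_s=\varphi+s$.

Then $\varphi_s$ satisfies Lemma~\ref{basic}. The only point to check is that $\varphi_s(A)\le\varphi_s(A')$ when $A\se A'$ and $A'\sm A$ is infinite. But in that case Lemma~\ref{basic} shows that $\varphi(A)=-\infty$ or $\varphi(A')=+\infty$. Moreover, $\varphi_s$ and $\varphi$ take the same infinite values on the same sets. So replacing $\varphi$ by $\varphi_s$ in the definition of $\psi$ gives another index function, and hence a truncation $M_s$. It has $B$ as a base, so it is wild.

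Every set $A\se\hat D$ is $L(I)$ for a unique $I\se D$. If $\varphi(A)=0$, then this $I$ is a base of $M_s$ if and only if $s(A)=0$. So it suffices to find $\kappa^{\aleph_0}$ subsets of $\hat D$ of index $0$ which are equivalent neither to each other nor to $\hat R$.

Let $D_0=[\mu,\mu+\omega)$, which includes $\hat R$ and has index $+\infty$. Identify $\hat D\sm D_0$ with the tree of finite sequences from $\kappa$. The branches of this tree are $\kappa^{\aleph_0}$ infinite sets, any two of which have finite intersection. Each branch includes a set of order type $\omega$, with supremum $\delta$ say. This in turn has a subset $A=\{a_0<a_1<\cdots\}$ with $a_i\ge\delta[2i]$ for all $i$, so that $\varphi(A)=-\infty$. Applying Lemma~\ref{trunc}(1) to the corresponding subsets of $D$, we get a set $A'$ with $A\se A'\se A\cup D_0$ and $\varphi(A')=0$. The sets $A'$ obtained from the different branches are as required.
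\end{proof}

In the finitary case, all the matroids $M_s$ have countable bases. A set of size $\kappa$ has only $2^{\kappa^{\aleph_0}}$ families of countable subsets, so it carries exactly $2^{\kappa^{\aleph_0}}$ uniform matroids with countably infinite bases.

\section{Unions with finitary matroids}\label{sec:union}

The matroid $U$ from the Introduction is the truncation of the free matroid on $\Nbb$ given by the index $\varphi$, with ladder $0,2,4,\ldots$. Let $W$ be its ground set, and let $N$ be any finitary matroid, on a set $E$. Adding loops to $N$ does not change the union, so we may assume that $W\se E$. Well-order $E$ so that $W$, in its natural order, is a final segment $[\mu,\mu+\omega)$, and take the ladder at $\mu+\omega$ to be $\mu,\mu+2,\mu+4,\ldots$. Then $A\se W$ is $U$-independent if and only if $\varphi(A)\le0$. Closures and pivots are taken in $N$. Note that $X\sm W$ is $N$-independent if and only if $K(X)\se W$.

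\begin{lem}\label{uniondesc}
A set $X$ belongs to the union of $U$ and $N$ if and only if $K(X)\se W$ and $f(X)\le0$.
\end{lem}

\begin{proof}
If these conditions hold, then $X$ is the union of the $U$-independent set $K(X)$ and the $N$-independent set $X\sm K(X)$.

Conversely, let $X=A\cup Y$, where $A$ is $U$-independent and $Y$ is $N$-independent. Then $X\sm W\se Y$, so $K(X)\se W$. Let $\gamma=\mu+2n$. The set $X_{<\gamma}$ is obtained from $Y_{<\gamma}$, which has no pivots, by adding at most $|A_{<\gamma}|$ elements. So by Lemma~\ref{one} we have
\[
|K(X)_{<\gamma}|=|K(X_{<\gamma})|\le|A_{<\gamma}|.
\]
Hence $f(X)\le\varphi(A)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unionthm}]
Let $\Ical$ be the union. It clearly satisfies (I1) and (I2).

For (IM), let $I\in\Ical$ and $I\se X$. By \eqref{finitary} and Zorn's Lemma, there is a maximal $I'$ with $I\se I'\se X$ and $K(I')=K(I)$. Then $I'\in\Ical$, and $I'$ spans $X$ by Lemma~\ref{one}. Similarly, there is a maximal $Z$ with $I'\se Z\se X$ and $K(Z)\se W$. If $f(Z)\le0$ then $Z$ is as required. Otherwise Proposition~\ref{interpolate} and Lemma~\ref{adjust} give a set $Y$ in the window $(I',Z)$ with $f(Y)=0$. Then $Y\in\Ical$. Since $Y$ spans $X$, adding any further element of $X$ raises $f$ to $1$. So $Y$ is as required.

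For (I3), let $B$ be maximal in $\Ical$, and let $I\in\Ical$ and $y\notin I$ be such that $I+y\in\Ical$. Suppose for a contradiction that there is no $x\in B\sm I$ with $I+x\in\Ical$. In particular, $y\notin B$.

Adding an element which is not spanned creates no new pivot. So $B$ spans $N$, and $I$ spans $B$. Thus $y\in\cl(I)$, and so $f(I)<0$. It follows that there is no $x\in B\sm I$ for which $(I+x)\sm W$ is $N$-independent. This means that
\[
B\cap W\se I\qquad\text{and}\qquad B\sm W\se\cl(I\sm W).
\]
Every pivot $\alpha$ of $B$ lies in $W$, so it satisfies $\alpha\in I$ and $B_{<\alpha}\se\cl(I_{<\alpha})$. Hence $K(B)\se K(I)$. Thus $f(B)<0$, and so $f(B+y)\le0$. Also, either $y\in W$, or else $y$ is not spanned by $I\sm W$ and so is not spanned by $B\sm W$. In both cases $(B+y)\sm W$ is $N$-independent. So $B+y\in\Ical$ by Lemma~\ref{uniondesc}, contradicting the maximality of $B$.
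\end{proof}

\end{document}
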